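\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=28mm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newenvironment{Proof}{\par\noindent{\em Proof.}\ }{\ $\Box$\par\medskip}

\newcommand{\CS}{\mathrm{CSLID}^{\omega}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\emp}{\mathrm{emp}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Range}{\mathrm{Range}}
\newcommand{\Leaves}{\mathrm{Leaves}}
\newcommand{\Cells}{\mathrm{Cells}}
\newcommand{\Own}{\mathrm{Own}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\wand}{\mathbin{{-}\!{*}^{s}}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\NE}{{\ne}}
\newcommand{\To}{\Rightarrow}
\newcommand{\blk}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\rn}[1]{\ensuremath{(\mathrm{#1})}}
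\newcommand{\Rule}[3]{\dfrac{#2}{#3}\,\rn{#1}}

\title{A Short Completeness Proof\\ for Cyclic Proofs of Symbolic Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Tatsuta, Nakazawa and Kimura introduced the cyclic proof system $\CS$ for
symbolic heaps with inductive definitions, and proved it complete by analysing
a proof-search algorithm. This paper gives a short proof that needs no such
analysis. Its main step cuts the unfolding trees of a disjunct along the
partition of the heap given by the antecedent. The resulting cyclic proofs
need no satisfiability checker, and the depth of their wands is below the
maximum arity. Decidability of entailments in deterministic
double-exponential time follows.
\end{abstract}

\section{Introduction}

Program verifiers based on separation logic \cite{Reynolds} have to check
entailments between symbolic heaps. With arbitrary inductive definitions this
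problem is undecidable \cite{AGHKO}, and with definitions of bounded treewidth
it is decidable \cite{IRS}.

Cyclic proofs \cite{BS} provide certificates for such entailments. Tatsuta,
Nakazawa and Kimura \cite{TNK} proposed the cyclic system $\CS$ for strongly
connected and decisive definitions. They proved that it is sound and complete,
and that validity is decidable in nondeterministic double-exponential time.
(A later version is \cite{TNK19}; our references are to \cite{TNK}.) Their
proof defines a search algorithm, and then shows that it terminates and that
one of its runs preserves validity.

Our contribution is a short, self-contained proof of these results, for the
same definitions, entailments and proof system. Section~\ref{sec:rules} says
exactly how we read the rules of \cite{TNK}, and derives two small auxiliary
rules. We replace the algorithm of \cite{TNK} by a deterministic fixed-point
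computation, and make no claim about the original algorithm.

The simplification comes from four ideas.
(1) We fix a model, with the partition of its heap given by the antecedent,
and cut the unfolding trees of a true disjunct along this partition. So we
never have to show that the two sides of an entailment split a heap in the
same way. This removes the groups and cones of \cite{TNK}.
(2) Each hole of a resulting piece is a dangling pointer of one part, and hence
an argument of one atom of the antecedent. This bounds the depth of wands, and
replaces the analysis of competing search processes in
\cite[Section~13]{TNK}.
(3) A wand shows by its syntax which of its auxiliary parameters it allocates.
So a conjunction of wands has a canonical quantifier prefix, and no case
analysis on existential variables is needed.
(4) An entailment with an unsatisfiable antecedent is treated like any other
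valid entailment. So the satisfiability procedure of \cite{BFGN}, which
\cite{TNK} imports and extends, is not needed.

From \cite{TNK} we keep the plan of unfolding, removing a cell and splitting,
the case analysis on the antecedent, the use of permutations of locations, the
deletion of disjuncts that are renamings of each other, and heap size as the
measure for soundness. Unfolding trees with holes, and their description by
quantified conjunctions of wands, are central to the decision procedure of
Matheja, Pagel and Zuleger \cite{MPZ}; Echenim, Iosif and Peltier \cite{EIP}
use a related abstraction. The closest later result on proofs is due to Echenim
and Peltier \cite{EP}. They give a different calculus with partially unfolded
atoms, and obtain rational proof trees after a reduction that eliminates
equality. These three papers already give double-exponential bounds for larger
classes of definitions, but they do not produce proofs in $\CS$. Our argument
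for the rule $(*)$ is the usual one for top-down inclusion of tree automata
\cite{HVP,HLSV}, which Iosif and Serban \cite{IS} applied to cyclic proofs. We
use no result of these papers as a lemma.

Sections 2 to 4 recall the logic and the system, and Section 5 proves
soundness. Section 6 defines normal forms. Section 7 contains the cutting
argument. Section 8 treats the rule $(*)$, and Section 9 removes unused
variables. Section 10 proves completeness and decidability, and Section 11
concludes.

\section{Symbolic Heaps with Inductive Definitions}

This section recalls the entailment problem of \cite{TNK}.

\subsection{Language}

A term $t,u$ is a variable or $\nil$. An {\em atom} is either
$t\mapsto(\vec u)$, where $\vec u$ has a fixed length $n_{\rm cell}$, or
$P(t,\vec t)$ for an inductive predicate $P$. Its {\em root} is $t$. Formulas
$F,G,H$ are built from atoms, $\emp$ and equalities by $*$ and the first-order
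connectives. We write $\Pi$ for a conjunction of equalities and disequalities,
and $\Sigma$ for a $*$-conjunction of atoms, the empty one being $\emp$.

Each predicate $P(x,\vec y)$ is defined by finitely many {\em clauses}
\begin{equation}\label{eq:clause}
\exists z_1\ldots z_m(\Pi\land x\mapsto(\vec u)*P_1(z_1,\vec t_1)*\cdots*
P_m(z_m,\vec t_m)),\qquad z_1,\ldots,z_m\in\vec u,
\end{equation}
whose free variables are among $x,\vec y$. We call the $P_i(z_i,\vec t_i)$
{\em calls}. This shape expresses strong connectivity and
decisiveness.\footnote{We take the $z_i$ to be distinct. A clause with two calls
at the same root has no model, and its case in a proof is closed by \rn{Unsat}.}

An {\em input} consists of such definitions and an entailment $A\vdash\vec B$,
where $A$ and all members of $\vec B$ have the form $\Pi\land\Sigma$. We write
$k$ for the maximum arity of its predicates, including $\mapsto$, and $n\ge k$
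for its size.

For sets $T,T'$ of terms, $\NE(T,T')$ is the conjunction of $t\ne t'$ over all
distinct terms $t\in T$ and $t'\in T'$. We write $\NE(X)$ for
$\NE(X\cup\{\nil\},X\cup\{\nil\})$.

\subsection{Semantics}

Values are natural numbers, $\nil$ denotes $0$, and the other values are
{\em locations}. A store $s$ maps variables to values. A heap $h$ is a finite
partial map from locations to $n_{\rm cell}$-tuples of values. $\Range(h)$ is
the set of values stored in $h$, and the members of
$\Leaves(h)=\Range(h)-\Dom(h)$ are its {\em leaves}.

The relation $s,h\models F$ is the standard one: $\emp$ requires the empty
heap, $t\mapsto(\vec u)$ requires exactly the indicated cell, $F_1*F_2$
requires a disjoint sum $h=h_1+h_2$ with $s,h_i\models F_i$, and an inductive
atom holds when some finite complete unfolding of it holds. A
{\em countermodel} of $F\vdash\vec G$ is a pair $s,h$ that satisfies $F$ and no
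member of $\vec G$. An entailment is {\em valid} if it has no countermodel.

We enumerate the variables, and {\em identify the $i$-th variable with the
location $i$, and $\nil$ with $0$}. Thus values are terms and stores are
substitutions. We write $h\models F$, and call $h$ a {\em model} of $F$, when
$F$ holds at $h$ under the identity store. Then $s,h\models F$ iff
$h\models Fs$. Under the identity store, $t=u$ is true just when $t$ and $u$ are
the same term.

\section{Language Extension}

This section recalls the auxiliary formulas of \cite{TNK} and describes strong
wands by trees.

\subsection{Extended Language}

The formula $t\dn$ means $s(t)\in\Dom(h)$, and $t\up$ is its negation. The
formula $t\Up$ means $s(t)\notin\Dom(h)\cup\Range(h)$. For a set $X$, the
formulas $X\dn$, $X\up$ and $X\Up$ are the corresponding conjunctions, and
$\exists\vec y\Up\,F$ abbreviates $\exists\vec y(\vec y\Up\land F)$.

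We write $\Gamma$ for a possibly empty $*$-conjunction of formulas
$\omega\land X\dn$ with $\omega$ an atom, and $\Cells(\Gamma)$ for the union of
these sets $X$. We write $\Phi$ for a formula
$\exists\vec v\,\exists\vec y\Up(\Pi\land\Gamma)$ with
$\vec v\subseteq\Cells(\Gamma)$; this inclusion is also assumed in
\cite[Section~6]{TNK}. We put $\Cells(\Phi)=\Cells(\Gamma)-\vec v$. The formula
$\Phi$ is {\em equality-full} if $\Pi$ contains
$\NE(\vec y,\FV(\Phi)\cup\vec y\cup\{\nil\})$.

As in \cite{TNK}, succedents are sets, and formulas are identified up to
renaming of bound variables and the following equivalences. The connectives
$\land$ and $*$ are associative and commutative, $\land$ is idempotent, $\emp$
is the unit of $*$, and $=$ is symmetric. Existential quantifiers commute,
vanish when vacuous, and move past a $\land$- or $*$-conjunct in which their
variable is not free. A conjunct $\Pi$ moves into and out of a $*$-conjunct,
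and conjuncts $X\up$ and $X\Up$ distribute over $*$.

A permutation $\pi$ of the locations acts on heaps and stores, with
$\pi(\nil)=\nil$. By our convention it also acts on formulas.

\begin{Lemma}[Renaming]\label{lem:perm}
(1) $s,h\models F$ iff $\pi s,\pi h\models F$. Hence $h\models F$ iff
$\pi h\models F\pi$.

(2) Let $X$ contain the free variables of $F\vdash\vec G$, and let $F$ imply
$\NE(X)$. If every model of $F$ satisfies a member of $\vec G$, then
$F\vdash\vec G$ is valid.
\end{Lemma}

\begin{Proof}
(1) The semantics distinguishes no value except $0$.
(2) The store $s$ of a countermodel maps $X$ injectively to locations. Apply
(1) with a $\pi$ such that $\pi s$ is the identity on $X$.
\end{Proof}

\subsection{Strong Wand}

The predicates of the input, and their atoms $\alpha,\beta,\gamma$, are called
{\em original}. For inductive predicates $Q$ and $P$ with $Q$ original, the
{\em strong wand} $Q(y,\vec w)\wand P(x,\vec y)$ is a new inductive predicate
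with root $x$. Each clause (\ref{eq:clause}) of $P$ and each call
$P_i(z_i,\vec t_i)$ in it contribute the following clauses, again of the
shape (\ref{eq:clause}).

Case 1. If $P_i$ is $Q$, delete this call and $\exists z_i$, add
$\vec w=\vec t_i$, and substitute $y$ for $z_i$.

Case 2. Replace this call by $Q(y,\vec w)\wand P_i(z_i,\vec t_i)$.

We write $\vec\beta\wand\alpha$ for
$\beta_1\wand\cdots\wand\beta_d\wand\alpha$ and call $d$ its {\em depth}. An
original atom has depth $0$. From now on $\omega$ and the atoms of $\Sigma$ and
$\Gamma$ may be wands.

\begin{Def}\rm
An {\em unfolding tree} is a finite tree labelled with original inductive
atoms. The {\em address} of a node is the root of its label. Some childless
nodes other than the top are marked as {\em holes}, and all other nodes are
{\em inner}. An inner node with label $\gamma$ and with children labelled
$\gamma_1,\ldots,\gamma_m$ carries a cell $a\mapsto(\vec b)$, such that
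instantiating the quantifiers of some clause of $\gamma$ gives
$\Pi\land a\mapsto(\vec b)*\gamma_1*\cdots*\gamma_m$ with $\Pi$ true. The
addresses of inner nodes must be distinct locations, so that their cells form
a heap.

If $\alpha$ labels the top and $\vec\beta$ lists the labels of the holes, we
speak of a {\em tree for} $\vec\beta\wand\alpha$. A tree for a points-to atom
is a single inner node with that atom as label and cell.
\end{Def}

\begin{Lemma}[Trees]\label{lem:tree}
(1) $h\models\omega$ iff $h$ is the heap of a tree for $\omega$.

(2) The address of a child is stored in the cell of its parent.

(3) Every term in a label or a cell is $\nil$, an argument of the top label, or
the address of a node. Hence every leaf of a model of $\omega$ is $\nil$ or an
argument of $\omega$.
\end{Lemma}

\begin{Proof}
(1) Consider an unfolding of $\beta\wand\omega'$ with true pure parts whose
unexpanded calls are original atoms $\vec\gamma$. It uses Case~2 along one path
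and ends this path with Case~1, which deletes a call equal to $\beta$. So such
unfoldings correspond exactly to the unfoldings of $\omega'$ with true pure
parts and the same cells whose unexpanded calls are $\beta,\vec\gamma$. Start
from a complete unfolding of $\omega$ and remove the wands one at a time.

(2) This is the condition $z_i\in\vec u$ in (\ref{eq:clause}).

(3) Use induction from the top. A term of a clause is $\nil$, a parameter, or
the root of a call.
\end{Proof}

By (1) the order of $\vec\beta$ is irrelevant, and like \cite{TNK} we disregard
it.

\section{System $\CS$}

This section states the rules that we use and the notion of cyclic proof.

\subsection{Inference Rules}\label{sec:rules}

Figure~\ref{fig:rules} gives the rules. A context $E[\ ]$ is built from $\land$
and $*$, and a context $C[\ ]$ from $\land$, $*$ and $\exists$. A {\em law}
$G\To G'$ in the lower half stands for the rule that infers
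$F\vdash\vec G,C[G']$ from $F\vdash\vec G,C[G]$. We also write $H\To H'$ when
finitely many laws, applied in contexts, lead from $H$ to $H'$.

\begin{figure}[t]
\small
\begin{gather*}
\Rule{Emp}{}{\emp\vdash\emp}\qquad
\Rule{Unsat}{}{F\vdash\vec G}\ (F\text{ unsatisfiable})\qquad
\Rule{{\lor}R}{F\vdash\vec G}{F\vdash\vec G,G}\\[1ex]
\Rule{{\lor}Elim}{F\vdash\vec G,G\land\neg G}{F\vdash\vec G}\qquad
\Rule{{\land}L}{E[F]\vdash\vec G}{E[F'\land F]\vdash\vec G}\qquad
\Rule{{\land}R}{F\land F'\vdash\vec G,G}{F\land F'\vdash\vec G,G\land F'}\\[1ex]
\Rule{{=}L}{F[x:=t]\vdash\vec G[x:=t]}{x=t\land F\vdash\vec G}\qquad
\Rule{Case\ L}{F\land F'\vdash\vec G\quad F\land\neg F'\vdash\vec G}{F\vdash\vec G}\\[1ex]
\Rule{\dn Out\ L}{E[(F_1\land x\dn)*F_2]\vdash\vec G\quad
E[F_1*(F_2\land x\dn)]\vdash\vec G}{E[(F_1*F_2)\land x\dn]\vdash\vec G}\qquad
\Rule{\up Elim}{(x\up\land F_1)*(F_2\land x\dn)*F\vdash\vec G}
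{F_1*(F_2\land x\dn)*F\vdash\vec G}\\[1ex]
\Rule{Pred\ L}{E[A]\vdash\vec G\quad\text{for each clause $\exists\vec zA$ of
$P(\vec t)$, $\vec z$ fresh}}{E[P(\vec t)]\vdash\vec G}\\[1ex]
\Rule{{*}{\mapsto}}{x\up\land F\vdash\{G_i\mid i\in I\}}
{F*x\mapsto(\vec u)\vdash\{G_i*x\mapsto(\vec u)\mid i\in I\}}\\[1ex]
\Rule{*}{F_1\vdash\{G_1^i\mid i\in I'\}\ \text{ or }\
F_2\vdash\{G_2^i\mid i\in I-I'\}\quad\text{for each $I'\subseteq I$}}
{F_1*F_2\vdash\{G_1^i*G_2^i\mid i\in I\}}
\end{gather*}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll}
\rn{{\land}Elim} & G\land G'\To G\\
\rn{\exists R} & G[w:=t]\To\exists wG\\
\rn{{=}R} & G\To G\land t=t\\
\rn{\Up R} & G\To\exists y\Up(\NE(y,T)\land G)\qquad(y\notin T\cup\FV(G))\\
\rn{\dn Out\ R} & (G_1\land t\dn)*G_2\To(G_1*G_2)\land t\dn\\
\rn{Pred\ R} & \phi\To P(\vec t)\qquad(\phi\text{ a clause of }P(\vec t))\\
\rn{Factor} & (\vec\beta_1,\gamma\wand\alpha)*(\vec\beta_2\wand\gamma)\To
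 \vec\beta_1,\vec\beta_2\wand\alpha\\
\rn{\exists\,Amalg1} & \exists x\Up\Phi_1*\exists x\Up\Phi_2\To
 \exists x\Up(\Phi_1*\Phi_2)\\
\rn{\exists\,Amalg2} & \exists x\Phi_1*\exists x\Up\Phi_2\To
 \exists x(\Phi_1*(x\Up\land\Phi_2))\\ \hline
\rn{{\mapsto}R} & t\mapsto(\vec u)\To t\mapsto(\vec u)\land t\dn\\
\rn{\NE R} & t\dn\land u\up\To t\ne u
\end{array}
\]
In \rn{Factor}, the predicate of $\gamma$ occurs in an unfolding of $\alpha$, and
each predicate of $\vec\beta_2$ in an unfolding of $\gamma$. In the
amalgamation laws, each $\exists x\Up\Phi_i$ on the left is equality-full. In
\rn{\exists\,Amalg2}, moreover, $x\in\Cells(\Phi_1)$ and the pure part of
$\Phi_1$ contains $\NE(x,\FV(\exists x\Up\Phi_2))$.
\caption{Inference Rules}\label{fig:rules}
\end{figure}

The figure relates to Figure~1 of \cite{TNK} as follows.

(a) That figure prints most rules for the outermost position. The proof of
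partial correctness in \cite[Section~10]{TNK} applies them in contexts: for
example \rn{Pred\ L} to $P(\vec t)\land X\dn$, \rn{{\land}Elim} inside a
$*$-conjunct, and \rn{\Up R} below quantifiers. We state the rules as they are
applied there. We read the printed $x\up*F_1$ in \rn{\up Elim} as
$x\up\land F_1$.

(b) The printed \rn{\dn Out\ R}, \rn{Pred\ R} and \rn{Factor} list all
alternatives in the premise, and \rn{Factor} quantifies the non-root arguments
of $\gamma$. Our forms follow by \rn{{\lor}R} and \rn{\exists R}. We do not need
the substitution rule, nor the rule that conjoins $t\dn$ to a disjunct when $t$
is a root of the antecedent.

(c) The two laws below the line are not printed in \cite{TNK}, but they are
derivable. Let $H=C[G]$ and $H'=C[G']$ for one of them. To derive
$F\vdash\vec G,H'$ from $F\vdash\vec G,H$, apply \rn{Case\ L} to $H'$ and then
to $H$. The case $H'$ follows by \rn{{\land}L}, \rn{{\land}R} and
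\rn{{\land}Elim}. The case $\neg H'\land H$ is an instance of \rn{Unsat}. The
case $\neg H'\land\neg H$ follows by \rn{{\land}L}, \rn{{\land}R},
\rn{{\lor}Elim} and \rn{{\lor}R}. If \rn{Case\ L} and \rn{Unsat} were barred
from such compound formulas, the two laws would have to count as primitive. We
use \rn{\NE R} only to discard a disequality between a bound variable and a free
variable that is no longer in use. This step is tacit in \cite{TNK}, whose count
of normal forms takes every variable of a disjunct to be an argument of a
spatial atom.

Free use of \rn{Unsat} would hide the whole problem in the formula
$A\land\bigwedge_i\neg B_i$. We therefore prove completeness under the
following restriction.

\begin{Def}\rm
A derivation by the rules of Figure~\ref{fig:rules} is {\em restricted} if all
its wands have depth less than $k$, it applies \rn{Case\ L} only to $t=u$ and
$t\dn$, and it applies \rn{Unsat} only to antecedents $E[F]$ where $F$ is an atom
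with root $\nil$ or one of
\[
t\ne t,\quad t\dn\land t\up,\quad \nil\dn,\quad \emp\land t\dn,\quad
\alpha\land t\up\ \ (t\text{ the root of }\alpha),\quad
t\ne t'\land t'\dn\land t\mapsto(\vec u).
\]
\end{Def}

All side conditions of restricted derivations are syntactic. From
Section~\ref{sec:normal} on, all derivations are restricted, and all atoms have
depth less than $k$.

\subsection{Proofs in $\CS$}

A {\em cyclic proof} is a finite derivation in which each open assumption, called
a {\em bud}, has an identical entailment below it, called its {\em companion},
with an application of \rn{{*}{\mapsto}} between the two. We call a derivation
{\em guarded} if \rn{{*}{\mapsto}} occurs on every branch that ends in an open
assumption.

\begin{Lemma}\label{lem:cycle}
Let $\mathcal T$ be a finite set of entailments, each of which has a guarded
derivation from members of $\mathcal T$. Then each has a cyclic proof made of
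these derivations.
\end{Lemma}

\begin{Proof}
Extend each open assumption by its derivation, unless the same entailment has
been extended lower on its branch. In that case make it a bud. No branch is
extended more than $|\mathcal T|$ times.
\end{Proof}

\section{Soundness of $\CS$}

This section proves soundness, for restricted and unrestricted proofs alike.

\begin{Lemma}\label{lem:laws}
Every law is a valid implication.
\end{Lemma}

\begin{Proof}
For \rn{\Up R}, choose a fresh location. For \rn{Factor}, graft the second tree
onto the hole $\gamma$ of the first, and use Lemma~\ref{lem:tree}(1). Of the
other laws, only amalgamation needs an argument.

Let $\exists x\Up\Phi$ be equality-full and true at $s,h$. Call a location
{\em unused} if it is outside
$\Dom(h)\cup\Range(h)\cup s(\FV(\exists x\Up\Phi))$. Any witness for $x$ is
unused. Exchanging two unused locations changes neither $h$ nor the values of
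the free variables. So by Lemma~\ref{lem:perm}, every unused location is a
witness.

Now let the two $*$-conjuncts on the left of the law hold at $s,h_1$ and
$s,h_2$. For \rn{\exists\,Amalg1}, take a location that is unused for both. For
\rn{\exists\,Amalg2}, it suffices to show that a witness $a$ for
$\exists x\Phi_1$ is unused for the second conjunct. Since $a\in\Dom(h_1)$, it is
a location outside $\Dom(h_2)$. By the side condition, it is not the value of a
free variable of $\exists x\Up\Phi_2$. No bound variable of that formula denotes
a leaf of $h_2$, since each carries $\dn$ or $\Up$. So $a\notin\Leaves(h_2)$ by
Lemma~\ref{lem:tree}(3).
\end{Proof}

\begin{Th}[Soundness]\label{th:sound}
Every entailment with a cyclic proof is valid.
\end{Th}

\begin{Proof}
For each rule, a countermodel of the conclusion yields a countermodel of some
premise whose heap is no larger. For \rn{{*}{\mapsto}}, remove the cell; the heap
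becomes strictly smaller. For $(*)$, let $s,h_1+h_2$ be a countermodel with
$s,h_j\models F_j$, and put $I'=\{i\mid s,h_1\not\models G_1^i\}$. Then $s,h_1$
refutes the first alternative for $I'$, and $s,h_2$ refutes the second. For the
laws, in our form or the printed one, use Lemma~\ref{lem:laws}. The remaining
rules, including the two omitted in (b), are immediate.

So a countermodel of the conclusion of a cyclic proof yields an infinite walk
that moves from conclusions to premises and jumps from buds to companions. It
jumps infinitely often. Each jump lowers the number of applications of
\rn{{*}{\mapsto}} below the current node, so the walk passes this rule infinitely
often. Then a finite heap shrinks infinitely often, which is impossible.
\end{Proof}

\section{Normal Form}\label{sec:normal}

This section defines the entailments that will serve as buds. Throughout, $X$
and $Y$ are finite sets of variables, to be thought of as the locations that
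have a name.

\subsection{Antecedents}

\begin{Def}\rm
Let $\alpha$ be an original atom with $\FV(\alpha)\subseteq X$, and let
$D\subseteq X$ contain its root. If $\alpha$ is a points-to atom, let $D$
contain nothing else. The formula
\[
\blk{\alpha}{D}{X}\ \equiv\ \NE(X)\land(X-D)\up\land D\dn\land\alpha
\]
is a {\em block} over $X$. A {\em prepared antecedent} over $X$ is a formula
$\NE(X)\land F_1*\cdots*F_m$, where $m\ge0$ and the $F_j$ are blocks over $X$
with pairwise disjoint sets $D_j$.
\end{Def}

By Lemma~\ref{lem:tree}(3), every model $h$ of $\blk{\alpha}{D}{X}$ satisfies
\begin{equation}\label{eq:block}
X\cap\Dom(h)=D,\qquad
\Leaves(h)-\{\nil\}\ \subseteq\ \FV(\alpha)-D\ \subseteq\ X.
\end{equation}

\begin{Lemma}[Case Analysis]\label{lem:prepare}
Let $F$ be $\Lambda\land\alpha_1*\cdots*\alpha_m$, where $\Lambda$ is a
conjunction of formulas $t=u$, $t\ne u$, $t\dn$ and $t\up$. Let $Z$ be the set
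of free variables of $F\vdash\vec G$. Then $F\vdash\vec G$ is derivable from
entailments $F'\vdash\vec G\theta$ such that:
\begin{itemize}
\item $\theta$ maps $Z$ into $Y\cup\{\nil\}$ and fixes $Y$, for some
$Y\subseteq Z$;
\item $F'$ is prepared over $Y$, has blocks $\blk{\alpha_j\theta}{D_j}{Y}$, and
implies $F\theta$.
\end{itemize}
If $\Lambda$ contains $\NE(X)\land(X-D)\up$, we can also ensure that
$X\subseteq Y$ and that no $D_j$ meets $X-D$.
\end{Lemma}

\begin{Proof}
Work upwards, closing a case by the restricted \rn{Unsat} whenever possible.
Apply \rn{Case\ L} to all equalities over $Z\cup\{\nil\}$. Eliminate the
equalities by \rn{{=}L}, choosing representatives from $X\cup\{\nil\}$ where
possible. This gives $\theta$, $Y$ and the conjunct $\NE(Y)$; a case that merges
two members of $X\cup\{\nil\}$ contains $t\ne t$. Apply \rn{Case\ L} to $y\dn$
for each $y\in Y$. A conjunct $y\up$ distributes to all atoms. A conjunct $y\dn$
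is moved to a single atom by \rn{\dn Out\ L}, and \rn{\up Elim} then adds $y\up$
to the others. Delete redundant conjuncts by \rn{{\land}L}. The cases that
remain open have the required form.
\end{Proof}

\subsection{Succedents}

\begin{Def}\rm
For $\omega\equiv\vec\beta\wand\alpha$, the set $\Own(\omega)$ consists of the
root of $\alpha$ and those variables of $\vec\beta$ that neither occur in
$\alpha$ nor are roots of members of $\vec\beta$. $\Own(\Sigma)$ is the union
over the atoms of $\Sigma$. We obtain $\Sigma^\dn$ by replacing each atom
$\omega$ with $\omega\land\Own(\omega)\dn$. The {\em closure} of $\Sigma$ over
$X$ is
\[
[\Sigma]_X\ \equiv\
\exists\vec v\,\exists\vec y\Up(\NE(X\cup W)\land\Sigma^\dn),\qquad
\vec v=W\cap\Own(\Sigma),\quad \vec y=W-\Own(\Sigma),
\]
where $W=\FV(\Sigma)-X$. We write $[\Sigma]_X^W$ for the same formula with any
finite $W\supseteq\FV(\Sigma)-X$ disjoint from $X$.
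\end{Def}

For example, take a doubly-linked list predicate whose second argument is the
previous cell. Then $\mathrm{dll}(y,q,r,t)\wand\mathrm{dll}(x,p,r,t)$ owns its
first cell $x$ and its last cell $q$. In general, Lemma~\ref{lem:tree}(3) shows
that an owned variable is the address of an inner node. So
\begin{equation}\label{eq:own}
h\models\Sigma\quad\text{implies}\quad h\models\Sigma^\dn
\ \text{ and }\ \Own(\Sigma)\subseteq\Dom(h).
\end{equation}

\begin{Def}\rm
$\Sigma$ {\em describes} $h$ over $X$ if
\begin{itemize}
\item[(D1)] $h\models\Sigma$, and the roots of the atoms of $\Sigma$ are in $X$;
\item[(D2)] in each atom $\vec\beta\wand\alpha$ of $\Sigma$, the roots of
$\vec\beta$ are distinct variables outside $\Dom(h)$;
\item[(D3)] $\FV(\Sigma)-\Own(\Sigma)-X$ is disjoint from
$\Dom(h)\cup\Range(h)$.
\end{itemize}
An entailment $\blk{\alpha}{D}{X}\vdash\{[\Sigma_i]_X\mid i\in I\}$ is
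{\em normal} if $\alpha$ is inductive and each $\Sigma_i$ describes some model
of the antecedent over $X$.
\end{Def}

If $\Sigma$ describes $h$ over $X$, then $h\models[\Sigma]_X$, with each bound
variable as its own witness. If $h$ is also a model of $\blk{\alpha}{D}{X}$, then
the atoms of $\Sigma$ have distinct roots in $D$. So
\begin{equation}\label{eq:size}
\Sigma\text{ has at most $|D|$ atoms, each with at most $k^2$ arguments.}
\end{equation}
In particular, a block is the antecedent of only finitely many normal
entailments.

\begin{Lemma}[Instantiation]\label{lem:open}
Let $G$ be a disjunct of a normal entailment with antecedent
$\blk{\alpha}{D}{X}$. Let $h$ be a model of both $G$ and the antecedent, and let
$Y\supseteq X$. Then some $\Sigma$ describes $h$ over $Y$ and satisfies
$[\Sigma]_Y\To G$.
\end{Lemma}

\begin{Proof}
Write $G$ as $[\Sigma]_X$, where $\Sigma$ describes a model $h'$ of the
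antecedent. The roots mentioned in (D2) are leaves of $h'$ by
Lemma~\ref{lem:tree}(2). By (\ref{eq:block}) they lie in $X-D$, and so outside
$\Dom(h)$.

The witnesses for $h\models G$ are distinct locations outside $X$. Rename the
variables of $\Sigma$ outside $X$ to these witnesses. This leaves $G$ unchanged,
and now $\Sigma$ describes $h$ over $X$. Exchange the variables mentioned in
(D3) with fresh ones outside $Y$; this permutation fixes $h$. Then $\Sigma$
describes $h$ over $Y$, and its closures over $X$ and $Y$ have the same
$\Up$-bound variables. From $[\Sigma]_Y$, delete the surplus disequalities by
\rn{{\land}Elim}, and bind $\Own(\Sigma)\cap(Y-X)$ by \rn{\exists R}. The result
is $G$.
\end{Proof}

\section{Decomposition of Disjuncts}

This section shows that a description of a heap can be derived from
descriptions of its parts.

\begin{Lemma}[Amalgamation]\label{lem:amalg}
If the sets $\Own(\Sigma_j)$ are pairwise disjoint, then
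\[
\NE(X)\land[\Sigma_1]_X*\cdots*[\Sigma_m]_X\ \To\ [\Sigma_1*\cdots*\Sigma_m]_X.
\]
\end{Lemma}

\begin{Proof}
The case $m=0$ is trivial. Let $W=\bigcup_j\FV(\Sigma_j)-X$. By \rn{\Up R} we
have $[\Sigma_j]_X\To[\Sigma_j]_X^W$. So it suffices to prove
$[\Sigma_1]_X^W*[\Sigma_2]_X^W\To[\Sigma_1*\Sigma_2]_X^W$. We do this for all
$X$ and $W$, by induction on $|W|$.

If $W$ is empty, the two sides are identified. Otherwise take $w\in W$, and put
$\Phi_i\equiv[\Sigma_i]_{X\cup\{w\}}^{W-\{w\}}$. If neither $\Sigma_i$ owns $w$,
the left side is $\exists w\Up\Phi_1*\exists w\Up\Phi_2$, and
\rn{\exists\,Amalg1} gives $\exists w\Up(\Phi_1*\Phi_2)$. If, say, $\Sigma_1$
owns $w$, the left side is $\exists w\Phi_1*\exists w\Up\Phi_2$ with
$w\in\Cells(\Phi_1)$. Then \rn{\exists\,Amalg2} and \rn{{\land}Elim} give
$\exists w(\Phi_1*\Phi_2)$. The other side conditions hold because both pure
parts are $\NE(X\cup W)$. Now apply the induction hypothesis to $\Phi_1*\Phi_2$.
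\end{Proof}

The next lemma is the main step of the completeness proof.

\begin{Lemma}[Cutting]\label{lem:cut}
Let $h=h_1+\cdots+h_m$, where $h_j$ is a model of $\blk{\alpha_j}{D_j}{X}$, and
let $\Sigma$ describe $h$ over $X$. Then there are $\Sigma_j$ describing $h_j$
over $X$ such that
\[
\NE(X)\land[\Sigma_1]_X*\cdots*[\Sigma_m]_X\ \To\ [\Sigma]_X.
\]
\end{Lemma}

\begin{Proof}
Choose trees for the atoms of $\Sigma$ whose heaps sum to $h$. Give an inner
node the colour $j$ if its address is in $\Dom(h_j)$. Call it a {\em border}
node if it has a parent of another colour. To {\em cut} at a node is to detach
its subtree and leave a hole with the same label. Cutting at all border nodes
produces trees of one colour each, which we call {\em pieces}. Let $\Sigma_j$ be
the $*$-conjunction of the atoms for the pieces of colour $j$, and let $\Sigma'$
be $\Sigma_1*\cdots*\Sigma_m$. By Lemma~\ref{lem:tree}(1),
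$h_j\models\Sigma_j$.

\smallskip
{\em Step 1: tops and holes.}
By Lemma~\ref{lem:tree}(2), the address of a border node is a leaf of the heap
$h_i$ that contains its parent. So it lies in $X$ by (\ref{eq:block}), and (D1)
holds for each $\Sigma_j$.

A hole of a piece of colour $j$ is a hole of the tree from which the piece
came, or stands for an inner node of another colour. By (D2) for $\Sigma$, the
addresses of these holes are distinct variables outside $\Dom(h_j)$. This is
(D2) for $\Sigma_j$. These addresses are leaves of $h_j$, so they lie in
$\FV(\alpha_j)-D_j$. Hence each piece has fewer than $k$ holes.

\smallskip
{\em Step 2: the order of the cuts.}
We keep all intermediate trees below $k$ holes as follows. If the subtree of
some border node contains a hole, cut there. Neither resulting tree has more
holes than the tree that was cut. Otherwise cut at a topmost border node. Then
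the detached tree has no holes, and all holes of the other tree belong to its
top piece.

\smallskip
{\em Step 3: one cut.}
A cut at a node labelled $\gamma$ replaces
$\omega\equiv\vec\beta_1,\vec\beta_2\wand\alpha$ by
$\omega_1\equiv\vec\beta_1,\gamma\wand\alpha$ and
$\omega_2\equiv\vec\beta_2\wand\gamma$. Let $v$ be a variable of
$\omega_1*\omega_2$ that neither occurs in $\alpha$ nor is a root of
$\vec\beta_1,\vec\beta_2$. If $v$ is the root of $\gamma$, then $\omega_2$ owns
it. Otherwise, if $v$ occurs in $\vec\beta_1,\gamma$, then $\omega_1$ owns it.
In the remaining case $v$ occurs in $\vec\beta_2$ and not in $\gamma$, so
$\omega_2$ owns it. Also $\omega_1$ owns the root of $\alpha$. Thus
$\Own(\omega_1*\omega_2)$ contains $\Own(\omega)$ and all newly appearing
variables. In particular, \rn{\dn Out\ R}, \rn{Factor} and \rn{{\land}Elim} give
$(\omega_1*\omega_2)^\dn\To\omega^\dn$.

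\smallskip
{\em Step 4: the quantifiers.}
Applying Step 3 to all cuts, we get
\[
\Sigma'^{\dn}\To\Sigma^\dn,\qquad \Own(\Sigma)\subseteq\Own(\Sigma'),\qquad
\FV(\Sigma)\subseteq\FV(\Sigma')\subseteq\FV(\Sigma)\cup\Own(\Sigma').
\]
Let $U=\FV(\Sigma)-\Own(\Sigma)-X$. By (D3) and (\ref{eq:own}), $U$ is disjoint
from $\Own(\Sigma')$. Therefore $U=\FV(\Sigma')-\Own(\Sigma')-X$, so
$[\Sigma']_X$ and $[\Sigma]_X$ have the same $\Up$-bound variables. Inside
$[\Sigma']_X$, rewrite $\Sigma'^{\dn}$ to $\Sigma^\dn$ and delete the
disequalities on the new variables, whose quantifiers then vanish. This shows
$[\Sigma']_X\To[\Sigma]_X$. The sets $\Own(\Sigma_j)\subseteq\Dom(h_j)$ are
disjoint, so Lemma~\ref{lem:amalg} gives the required derivation.

It remains to check (D3) for $\Sigma_j$. A variable in
$\FV(\Sigma_j)-\Own(\Sigma_j)-X$ lies in $U$, or in $\Own(\Sigma_i)$ for some
$i\ne j$. Either way it is outside $\Dom(h_j)$. Since it is outside $X$, it is
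not a leaf of $h_j$ by (\ref{eq:block}).
\end{Proof}

\begin{Lemma}[Single Cell]\label{lem:cell}
Let $x\mapsto(\vec u)$ have its variables in $X$, and let $\Sigma$ describe its
model over $X$. Then $\NE(X)\land x\mapsto(\vec u)\To[\Sigma]_X$.
\end{Lemma}

\begin{Proof}
$\Sigma$ is a single atom $\omega$, and $\Own(\omega)=\{x\}$ by (\ref{eq:own}).
Let $\vec y=\FV(\omega)-X$. The laws \rn{\Up R} and \rn{{\mapsto}R} lead to
$\exists\vec y\Up(\NE(X\cup\vec y)\land x\mapsto(\vec u)\land x\dn)$. If
$\omega$ is a points-to atom, this is $[\Sigma]_X$. Otherwise $\omega$ holds by
a clause without calls, namely $\Pi\land x\mapsto(\vec u)$ with $\Pi$ true. Each
conjunct of $\Pi$ has the form $t=t$ or occurs in $\NE(X\cup\vec y)$. So
\rn{{=}R} and \rn{Pred\ R} give $[\Sigma]_X$.
\end{Proof}

\section{Selective Local Completeness of Rule $(*)$}

This section reduces an entailment with a prepared antecedent to valid normal
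entailments.

\begin{Lemma}\label{lem:product}
Let $r\ge1$, and let $R$ be a finite set of $r$-tuples of formulas. Suppose that
for all models $h_1,\ldots,h_r$ of $F_1,\ldots,F_r$ there is
$(G_1,\ldots,G_r)\in R$ with $h_j\models G_j$ for all $j$. Then
\[
F_1*\cdots*F_r\vdash\{G_1*\cdots*G_r\mid(G_1,\ldots,G_r)\in R\}
\]
is derivable from entailments $F_j\vdash S$, where $S$ consists of $j$-th
components of tuples in $R$, and every model of $F_j$ satisfies a member of $S$.
\end{Lemma}

\begin{Proof}
We use induction on $r$, the case $r=1$ being trivial. Apply $(*)$ to $F_1$ and
$F_2*\cdots*F_r$ with $I=R$, and let $I'\subseteq R$. If every model of $F_1$
satisfies the first component of some tuple in $I'$, select the first
alternative. Otherwise fix a model $h_1$ that satisfies none. The hypothesis,
used with this $h_1$, always yields a tuple in $R-I'$. So the induction
hypothesis applies to the second alternative.
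\end{Proof}

\begin{Lemma}[Reduction]\label{lem:reduce}
Let $F$ be prepared over $X$. Suppose that every model of $F$ is described over
$X$ by some $\Sigma$ such that $[\Sigma]_X\To G$ for some $G\in\vec G$. Then
$F\vdash\vec G$ is derivable from valid normal entailments whose antecedents are
blocks of $F$. If $F$ contains a points-to atom, the derivation is guarded.
\end{Lemma}

\begin{Proof}
Let $F_1,\ldots,F_r$ be the blocks with inductive atoms, and let $H$ be the
$*$-conjunction of the points-to atoms of the other blocks.

Take any models $h_1,\ldots,h_r$ of $F_1,\ldots,F_r$. The sets $D_j$ are
disjoint, so we can make these heaps disjoint by applying to each a permutation
that fixes $X$ pointwise. This does not affect which closures over $X$ they
satisfy. Together with the cells of $H$, they now form a model of $F$. By
Lemmas~\ref{lem:cut} and~\ref{lem:cell}, there are closures
$\Phi_j\equiv[\Sigma_j]_X$, with $\Sigma_j$ describing a model of $F_j$, such
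that $h_j\models\Phi_j$ and
\begin{equation}\label{eq:tuple}
\NE(X)\land H*\Phi_1*\cdots*\Phi_r\ \To\ G\quad\text{for some }G\in\vec G.
\end{equation}
Let $R$ be the set of all tuples $(\Phi_1,\ldots,\Phi_r)$ obtained in this way.
It is finite by (\ref{eq:size}).

By Lemmas~\ref{lem:product} and~\ref{lem:perm}(2), the entailment
$F_1*\cdots*F_r\vdash\{\Phi_1*\cdots*\Phi_r\mid\vec\Phi\in R\}$ is derivable
from valid normal entailments. For $r=0$ it is the axiom \rn{Emp}. Add the cells
of $H$ to both sides, one at a time, by \rn{{\land}L} and \rn{{*}{\mapsto}}.
Restore the antecedent $F$ by \rn{{\land}L}, and add $\NE(X)$ to each disjunct by
\rn{{\land}R}. Then (\ref{eq:tuple}) and \rn{{\lor}R} give $F\vdash\vec G$.
\end{Proof}

\section{Unused Variables}

Unfolding creates new names. This section keeps their number bounded.

\begin{Lemma}\label{lem:small}
There is a number $N=2^{\poly(n)}$ with the following property. Every valid
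normal entailment with antecedent $\blk{\alpha}{D}{X}$ and $|D|\le n$ is
derivable from a valid normal entailment with antecedent $\blk{\alpha}{D}{X'}$,
where $X'\subseteq X$ and $|X'|\le N$.
\end{Lemma}

\begin{Proof}
By \rn{{\lor}R}, we may assume that no disjunct $[\Sigma_i]_X$ can be deleted
without losing validity. Let $K=D\cup\FV(\alpha)$. Call $\Sigma$ and $\Sigma\pi$
{\em similar} if the permutation $\pi$ fixes $K$ pointwise and $X$ setwise.
Permuting variables outside $X$ does not change a closure. Permuting $X-K$ fixes
every model of the antecedent, by (\ref{eq:block}). So the closures of similar
formulas hold in the same models of the antecedent. By minimality and
Lemma~\ref{lem:perm}(2), no two $\Sigma_i$ are similar.

By (\ref{eq:size}), each $\Sigma_i$ has at most $nk$ original predicate symbols
and $nk^2$ argument positions. Up to similarity, each position holds $\nil$, a
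member of $K$, one of at most $nk^2$ fixed variables in $X-K$, or one of $nk^2$
fixed variables outside $X$. So there are at most $2^{\poly(n)}$ disjuncts, and
the size of
\[
X'=K\cup\textstyle\bigcup_i(\FV(\Sigma_i)\cap X)
\]
has a bound $N=2^{\poly(n)}$ that does not depend on $X$.

The entailment $\blk{\alpha}{D}{X'}\vdash\{[\Sigma_i]_{X'}\}_i$ is normal. To see
that it is valid, let $Z=X-X'$ and take a model of its antecedent. After a
permutation that fixes $X'$ pointwise, its domain avoids $Z$. It is then a model
of $\blk{\alpha}{D}{X}$. So it satisfies some $[\Sigma_i]_X$, and hence the
weaker formula $[\Sigma_i]_{X'}$.

The given entailment follows by \rn{{\land}L} and \rn{{\land}R}, once we show
\[
\NE(X)\land Z\up\land[\Sigma_i]_{X'}\ \To\ [\Sigma_i]_X.
\]
Both closures have the same prefix $\exists\vec v\,\exists\vec y\Up$, and only
$\NE(\vec y,Z)$ and $\NE(\vec v,Z)$ are missing on the left. For the former,
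insert a $*$-conjunct $\emp$ just below $\exists\vec v$. Turn it into
$\exists\vec y\Up(\NE(\vec y,\vec y\cup Z\cup\{\nil\})\land\emp)$ by \rn{\Up R},
and apply \rn{\exists\,Amalg1} once for each variable of $\vec y$. For the
latter, distribute $Z\up$ to the atoms. Each $v\in\vec v$ occurs as $v\dn$ on one
of them, so \rn{\NE R} applies. Finally delete $Z\up$ by \rn{{\land}Elim}.
\end{Proof}

\section{Completeness of $\CS$}

This section assembles the cyclic proof and obtains the decision procedure.

Fix an input $A\vdash\vec B$, and a set $V$ of $N+n$ variables that contains its
free variables. Let $\mathcal N$ be the set of valid normal entailments whose
antecedent $\blk{\alpha}{D}{X}$ satisfies $X\subseteq V$, $|X|\le N$ and
$|D|\le n$. By (\ref{eq:size}), $\mathcal N$ is finite.

\begin{Lemma}\label{lem:step}
(1) If $A\vdash\vec B$ is valid, it is derivable from members of $\mathcal N$.

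(2) Each member of $\mathcal N$ has a guarded derivation from members of
$\mathcal N$.
\end{Lemma}

\begin{Proof}
(1) Lemma~\ref{lem:prepare} reduces the input to valid entailments
$F'\vdash\vec B\theta$, with $F'$ prepared over some $Y\subseteq V$ and
$|Y|\le n$. A model $h$ of $F'$ satisfies a member $\Pi\land\Sigma$ of
$\vec B\theta$. Since $\Sigma$ has no wands and $\FV(\Sigma)\subseteq Y$, it
describes $h$ over $Y$. Each conjunct of $\Pi$ has the form $t=t$ or occurs in
$\NE(Y)$, so $[\Sigma]_Y\To\Pi\land\Sigma$ by \rn{{=}R} and \rn{{\land}Elim}.
Apply Lemmas~\ref{lem:reduce} and~\ref{lem:small}.

(2) Let the member be $\blk{\alpha}{D}{X}\vdash\vec G$, and let $x$ be the root
of $\alpha$. Apply \rn{Pred\ L} to $\alpha$, with fresh variables $\vec z$ from
$V-X$, and then apply Lemma~\ref{lem:prepare}. We obtain entailments
$F'\vdash\vec G$, where $F'$ is prepared over some $Y$ with
$X\subseteq Y\subseteq X\cup\vec z$, has a points-to block with root $x$, and
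implies $\blk{\alpha}{D}{X}$. Each model of $F'$ therefore satisfies a member of
$\vec G$, and Lemma~\ref{lem:open} supplies the hypothesis of
Lemma~\ref{lem:reduce}. This gives a guarded derivation from valid normal
entailments.

The antecedent of each of these is the block of $F'$ that comes from some call
$P_j(z_j,\vec t_j)$. Its set $D_j$ avoids $X-D$ and the roots of the other
blocks. These roots include $x$ and every $z_i\in Y$ with $i\ne j$. So
$D_j\subseteq(D-\{x\})\cup\{z_j\}$, and $|D_j|\le n$. Apply
Lemma~\ref{lem:small}.
\end{Proof}

\begin{Th}[Completeness]\label{th:complete}
(1) Every valid entailment $A\vdash\vec B$ is provable in $\CS$. It even has a
restricted cyclic proof.

(2) Validity of $A\vdash\vec B$ is decidable in deterministic time
$2^{2^{\poly(n)}}$.
\end{Th}

\begin{Proof}
(1) By Lemmas~\ref{lem:step}(2) and~\ref{lem:cycle}, every member of
$\mathcal N$ has a restricted cyclic proof. Put these proofs on top of the
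derivation of Lemma~\ref{lem:step}(1).

(2) In the derivations of Lemma~\ref{lem:step}, each formula has $\poly(n)$
atoms and at most $N+\poly(n)$ variables. Each succedent has at most
$2^{\poly(n)}$ disjuncts, since (\ref{eq:size}) bounds both the succedents of
normal entailments and the sets $R$ by $(N+n)^{\poly(n)}$. Write entailments as
strings, and count each single use of an identification from Section~3 as a rule
with one premise. Then all entailments in these derivations have length at most
$M=2^{p(n)}$, for a fixed polynomial $p$.

Let $\mathcal S$ be the set of all entailments of length at most $M$. For
$\mathcal T\subseteq\mathcal S$, let $\Der(\mathcal T)$ be the least subset of
$\mathcal S$ that contains the conclusions in $\mathcal S$ of \rn{{*}{\mapsto}}
with premise in $\mathcal T$, and is closed within $\mathcal S$ under the other
restricted rules. We can compute it in time $2^{\poly(M)}$, because
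$|\mathcal S|\le2^{\poly(M)}$, the side conditions are syntactic, and $(*)$
involves at most $2^M$ sets $I'$. Since $\Der$ is monotone, iterating it from
$\mathcal S$ reaches its greatest fixed point $\mathcal T^*$ in at most
$|\mathcal S|$ rounds. The procedure answers Yes iff the input is in
$\mathcal T^*$.

Each member of $\mathcal T^*=\Der(\mathcal T^*)$ has a guarded derivation from
$\mathcal T^*$. So it is valid, by Lemma~\ref{lem:cycle} and
Theorem~\ref{th:sound}. Conversely, let the input be valid, and let $\mathcal T$
consist of all entailments in the derivations of Lemma~\ref{lem:step}.
Guardedness gives $\mathcal N\subseteq\Der(\mathcal T)$, and induction on these
derivations then gives $\mathcal T\subseteq\Der(\mathcal T)$. Hence
$\mathcal T\subseteq\mathcal T^*$, and the answer is Yes.
\end{Proof}

\section{Conclusion}

We have obtained the completeness of $\CS$, and a deterministic
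double-exponential decision procedure, from one construction: cutting unfolding
trees where they pass from one part of the heap to another. The shape of the
clauses matters chiefly through Lemma~\ref{lem:tree}. It would be interesting to
see which rules are needed to extend the argument to all definitions of bounded
treewidth.

\end{document}
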